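\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Milnor and Tjurina numbers of zero-dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Christophersen's conjecture ($\tau\geq\mu$, with equality only in embedding dimension one) for zero-dimensional complete intersections whose ideal has one Rees valuation. For all zero-dimensional complete intersections we bound $\tau$ from below by the multiplicity of the discriminant, with an asymptotically optimal constant.
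\end{abstract}

\section{Introduction}

Let $f=(f_1,\dots,f_n)\colon(\CC^n,0)\to(\CC^n,0)$ be a finite map germ whose components lie in the square of the maximal ideal $\mm\subset\calO_{\CC^n,0}$. Put
\[
I:=(f_1,\dots,f_n),\qquad A:=\calO_{\CC^n,0}/I,\qquad d:=\dim A,\qquad J:=\det Df.
\]
The Milnor number and the Tjurina number of the fat point defined by $I$ are
\[
\mu=d-1,\qquad \tau=\dim A^n/Df\cdot A^n .
\]
The kernel of $Df$ on $A^n$ is $\Der_\CC A$, so $\tau$ is also the dimension of the automorphism group of $A$.

An isolated complete intersection singularity of positive dimension satisfies $\mu\geq\tau$ by the theorems of Greuel and Looijenga--Steenbrink \cite{gr,ls}. In dimension zero one expects the opposite:
\begin{equation}
\label{conj}
\tau\geq\mu,\quad\text{with equality only if } n=1 .
\end{equation}
Christophersen conjectured the corresponding statement on $\dim\Der_\CC A$ for every local Artinian algebra, see \cite[Section 1.1]{lo}. For positively graded algebras the inequality is obtained from the multiples of the Euler field \cite{xy}. For $n=2$, statement (\ref{conj}) follows from Brian\c{c}on's theorem \cite{br} that the curvilinear ideals are dense in the punctual Hilbert scheme, because the orbit of $I$ has dimension $2d-2-\tau$. This density fails for $n\geq3$, even among complete intersections \cite{ia}. Other estimates can be found in \cite{al,pe}, and \cite{pu} bounds the Milnor number of a complete intersection by an unspecified function of $\tau$ and the dimension.

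Lopatkin \cite{lo} has recently proved the inequality in socle degree at most four and disproved both parts of the conjecture for Gorenstein algebras. His counterexamples are not complete intersections. To our knowledge (\ref{conj}) is open for every $n\geq3$. The difficulty is that without an Euler field there is no evident supply of derivations.

Our first result replaces the grading by a condition on the integral closure of $I$. The Rees valuations of $I$ are the orders of vanishing along the components of the exceptional divisor of the normalized blow-up of $I$. We call $f$ \emph{balanced} if the two numbers
\[
\varepsilon:=\frac{v(\mm)}{v(I)},\qquad \lambda:=\frac{v(J)}{v(I)}
\]
are independent of the Rees valuation $v$. This is automatic if $I$ has only one Rees valuation. Further examples are given in Section \ref{examples}. For $n=1$ one has $\tau=\mu$, and we assume $n\geq2$ from now on.

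\begin{theorem}
\label{main}
If $f$ is balanced, then $\tau\geq\mu+1$. In particular {\rm(\ref{conj})} holds, in every embedding dimension, for complete intersections with one Rees valuation.
\end{theorem}

The bound is attained by $(x_1^2,x_2^2)$. Our second result needs no hypothesis on $f$. Let $\nu$ be the multiplicity of the discriminant $\Delta:=f_*[J=0]$. If $C$ is the preimage of a general line through the origin, then the L\^e--Greuel formula \cite[Chapter 5]{loo} gives
\begin{equation}
\label{legreuel}
\nu=\dim\calO_{C,0}/(J)=\mu+\mu(C).
\end{equation}
Let $V_{n-1}(t)$ be the volume of the set of all $\alpha\in[-\frac12,\frac12]^{n-1}$ with $|\sum\alpha_j|\leq t/2$, and put
\[
\gamma_n:=\sup_{t>0}\frac{V_{n-1}(t)}{1+t}.
\]

\begin{theorem}
\label{disc}
(i) Every $f$ satisfies $\tau\geq\gamma_n\nu$.\\
(ii) As $n\to\infty$, both $\gamma_n$ and the infimum of $\tau/\nu$ over all $f$ in $n$ variables are asymptotic to $\sqrt{6/(\pi n)}$.
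\end{theorem}

\begin{corollary}
\label{cor}
Let $I\subset\mm^k$, and let $\theta:=\max_v v(I)/v(\mm)$, with $v$ running over the Rees valuations, be the \L ojasiewicz exponent of $I$. Then
\[
\tau\geq n\gamma_n\,\frac{k-1}{\theta}\,d .
\]
Hence {\rm(\ref{conj})} holds whenever $\theta/(k-1)\leq n\gamma_n$, a bound which is asymptotic to $\sqrt{6n/\pi}$.
\end{corollary}

We do not prove (\ref{conj}) for all complete intersections. Section \ref{general} explains what is missing.

Both proofs count the Jordan blocks of $f_n$ on a module of dimension $\nu$. For hypersurfaces, Liu \cite{liu} obtained $\mu\leq n\tau$ by such a count on the Milnor algebra, and Ma and Zuo \cite{mz} improved this with Frobenius powers and volumes of slabs in a cube. Theorem \ref{disc} carries the latter idea over from a function to the matrix $Df$. For Theorem \ref{main} a bound on the size of the blocks is not enough. We also need a convexity property at the lower end of a weight filtration and residue duality at its upper end.

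\section{The preimage of a general line}
\label{line}

We write $x_1,\dots,x_n$ for the coordinates of the source and $y_1,\dots,y_n$ for those of the target. The residue pairing on $A$ is non-degenerate \cite[Chapter 5]{gh}. For the induced pairing on $A^n$ the matrix $Df$ is adjoint to its transpose, so the two have the same rank over $\CC$. This gives
\begin{equation}
\label{omega}
\tau=\dim\Omega^1_A .
\end{equation}

Let $L$ be a line through the origin which is not contained in the tangent cone of $\Delta$. After a linear change of the $f_j$ we have $L=\{y_1=\dots=y_{n-1}=0\}$. Put
\[
g:=f_n,\qquad C:=f^{-1}(L),\qquad \calO:=\calO_{\CC^n,0}/(f_1,\dots,f_{n-1}),\qquad K:=\calO[1/g].
\]
The curve $C$ is reduced, since it is a complete intersection and $f$ is unramified over $L\setminus\{0\}$.

The normalized blow-up $X$ of $I$ is finite of degree $d$ over the blow-up of the origin in the target. On the latter we use the coordinates $u_j=y_j/y_n$ $(j<n)$ and $y_n$, centred at the point $[L]$. The strict transform of $\Delta$ does not pass through $[L]$. Over a small polydisc the normal space $X$ is therefore ramified at most along $\{y_n=0\}$. Hence it is a disjoint union of polydiscs $X_1,\dots,X_r$ with coordinates $(u,t_i)$, where
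\[
g=t_i^{N_i}\ \text{ on }X_i,\qquad N_1+\dots+N_r=d .
\]
The order $v_i$ along $\{t_i=0\}$ is a Rees valuation of $I$, and $v_i(I)=N_i$. The discs $\{u=0\}\subset X_i$ normalize the branches of $C$. We denote the order on the $i$-th branch by $\ord_i$.

Put $m_i:=v_i(\mm)$. After moving $L$ slightly we may assume that, for each $i$, the functions $x_k/t_i^{m_i}$ do not all vanish at the centre of $X_i$. Then every $a\in\mm$ has $\ord_i a\geq m_i$, and a general linear form $x$ has $\ord_i x=m_i$ for all $i$. Since the $f_j$ lie in $\mm^2$, the multiplicity of $C$ satisfies
\begin{equation}
\label{mult}
e:=\sum_i m_i=\dim\calO/(x)\geq2^{n-1}.
\end{equation}
The function $J$ has no zeros on $X_i$ outside $\{t_i=0\}$. Thus $\ord_iJ=v_i(J)$ and
\begin{equation}
\label{nu}
\nu=\sum_i v_i(J).
\end{equation}

\begin{lemma}
\label{integral}
The entries of the matrix $G:=g\cdot(Df)^{-1}$ are holomorphic on $X_i$ and divisible by $t_i^{m_i}$.
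\end{lemma}

\begin{proof}
The entries are $y_n\,\partial x_k/\partial y_j$. In the coordinates of $X_i$ we have
\[
y_n\frac{\partial}{\partial y_j}=\frac{\partial}{\partial u_j}\quad(j<n),\qquad
y_n\frac{\partial}{\partial y_n}=\frac{t_i}{N_i}\frac{\partial}{\partial t_i}-\sum_{j<n}u_j\frac{\partial}{\partial u_j}.
\]
These vector fields preserve the ideal $(t_i^{m_i})$, which contains the $x_k$.
\end{proof}

For $z\in K$ define
\[
\rho(z):=\sum_{i=1}^r\res_{t_i=0}\frac{z\,dg}{J}.
\]
The next lemma is the form of Rosenlicht's duality that we need.

\begin{lemma}
\label{duality}
Let $z\in K$. If $\rho(az)=0$ for all $a\in\calO$, then $z\in\calO$.
\end{lemma}

\begin{proof}
Write $z=b/g^k$ with $b\in\calO$ and $k\geq1$. Then $\rho(az)$ is the residue on $C$ of the holomorphic form $ab\,dg$ with respect to the function $g^kJ$. By \cite[Theorem 4]{kl}, the residue on $C$ of a holomorphic 1-form $\eta$ with respect to a function $\varphi$ with an isolated zero equals the Grothendieck residue of $\eta\wedge df_1\wedge\dots\wedge df_{n-1}$ with respect to $\varphi,f_1,\dots,f_{n-1}$. Together with the transformation law this yields
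\[
\pm\rho(az)=\res\begin{bmatrix}abJ\\ g^kJ,f_1,\dots,f_{n-1}\end{bmatrix}
=\res\begin{bmatrix}ab\\ g^k,f_1,\dots,f_{n-1}\end{bmatrix}.
\]
If this vanishes for all $a$, then $b\in g^k\calO$ by local duality.
\end{proof}

\section{Lower bounds for the Tjurina number}

\subsection{The balanced case}
\label{balanced}

The forms $df_1/g,\dots,df_n/g$ are a basis of $\Omega^1_{\CC^n,0}\otimes K$. In this basis $\Omega^1_{\CC^n,0}\otimes\calO$ becomes the free $\calO$-module $\Lambda\subset K^n$ spanned by the rows of $G$. The submodule spanned by the $df_j$ becomes $g\calO^n$. Put
\[
M:=\Lambda/g\calO^n .
\]
Over a one-dimensional Cohen--Macaulay ring, the cokernel of an injective square matrix has the same length as the cokernel of its determinant \cite[Appendix A.2]{fu}. Moreover $M/gM=\Omega^1_A$. So (\ref{legreuel}) and (\ref{omega}) give
\[
\dim M=\nu,\qquad \dim M/gM=\tau .
\]

We define the weight of $z=(z_1,\dots,z_n)\in K^n$ by
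\[
w(z):=\min_{i,j}\frac{\ord_i z_j}{N_i}.
\]
For real $s$ let $\Lambda_{>s}$ and $\Lambda_{\geq s}$ be the submodules of $\Lambda$ given by $w>s$ and $w\geq s$. Let $M_{>s}$ be the image of $\Lambda_{>s}$ in $M$, and set
\[
h(s):=\dim\Lambda/\Lambda_{>s},\qquad H(s):=\dim M/M_{>s}\leq h(s).
\]

In the rest of this subsection $f$ is balanced. Then $m_i=\varepsilon N_i$ and $\ord_iJ=\lambda N_i$ for all $i$, so that
\[
e=\varepsilon d,\qquad \nu=\lambda d .
\]
Theorem \ref{main} is a consequence of the following properties of $h$ and $H$.

\begin{lemma}
\label{hilbert}
(i) $h(s)=0$ for $s<\varepsilon$, and $D(s):=h(s+\varepsilon)-h(s)$ is non-decreasing.\\
(ii) $H(s+1)-H(s)\leq\tau$ for all $s$.\\
(iii) $h(s)\leq\tau+n$ for $s<1+\varepsilon$.\\
(iv) $H(\lambda)=\nu$ and $H(\lambda-\varepsilon)\geq\nu-n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We have to show $\tau\geq d$. Suppose first that $\lambda<1+\varepsilon$. Then $H(\lambda-1)=0$, and (ii) and (iv) give $\tau\geq\nu=d-1+\mu(C)$. The curve $C$ is singular by (\ref{mult}), so $\mu(C)\geq1$ and we are done.

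Now let $\lambda\geq1+\varepsilon$ and assume $\tau\leq d-1$. Write $\lambda-\varepsilon=k+s_0$ with an integer $k\geq1$ and $0\leq s_0<1$. By (iv) and (ii),
\[
(k+s_0)d+e-n=\nu-n\leq H(k+s_0)\leq k(d-1)+h(s_0).
\]
Hence
\begin{equation}
\label{excess}
h(s_0)\geq s_0d+e-n+1 .
\end{equation}
Let $j:=\lfloor s_0/\varepsilon\rfloor$. Since $e\geq n$, we obtain from (\ref{excess}) and (i)
\[
je\leq s_0d<h(s_0)=\sum_{i=1}^jD(s_0-i\varepsilon)\leq jD(s_0).
\]
Thus $j\geq1$, and $D(s_0)\geq e+1$ because $D(s_0)$ and $e$ are integers.

Let $l\geq1$ be the integer for which $s_1:=s_0+l\varepsilon$ lies in $[1,1+\varepsilon)$. Using (i) once more, we find
\[
h(s_1)\geq h(s_0)+l(e+1)\geq s_1d+e-n+1+l\geq d+e-n+2 .
\]
On the other hand $h(s_1)\leq d-1+n$ by (iii). Therefore $e\leq2n-3$. This contradicts (\ref{mult}), since $2^{n-1}\geq2n-2$ for all $n\geq2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hilbert}]
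(i) By Lemma \ref{integral} all elements of $\Lambda$ have weight at least $\varepsilon$. Put $a_c:=\dim\Lambda_{\geq c}/\Lambda_{>c}$, so that $h(s)=\sum_{c\leq s}a_c$. The linear form $x$ has order $\varepsilon N_i$ on every branch, so $w(xz)=w(z)+\varepsilon$ for all $z$. Hence $a_c\leq a_{c+\varepsilon}$. For $s<s'$ it follows that
\[
D(s')-D(s)=\sum_{s<c\leq s'}(a_{c+\varepsilon}-a_c)\geq0 .
\]

(ii) We have $gM_{>s}\subset M_{>s+1}$. The kernel and the cokernel of an endomorphism of a finite-dimensional space have the same dimension, and therefore
\[
H(s+1)-H(s)\leq\dim M_{>s}/gM_{>s}=\dim\ker(g|M_{>s})\leq\dim\ker(g|M)=\tau .
\]

(iii) Let $s<1+\varepsilon$. Then $H(s-1)=0$, so $H(s)\leq\tau$ by (ii). The elements of $g\mm\calO^n$ have weight at least $1+\varepsilon$. The image of $g\calO^n$ in $\Lambda/\Lambda_{>s}$ thus has dimension at most $n$, which means $h(s)\leq H(s)+n$.

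(iv) Let $z\in\Lambda_{>\lambda-\varepsilon}$ and $a\in\mm\calO$. Then $az_j/J$ has positive order on every branch. The form $(az_j/J)\,dg/g$ is therefore holomorphic on the normalization, and $\rho(az_j/g)=0$. Suppose that $z$ also satisfies the $n$ linear conditions
\[
\rho(z_j/g)=0,\qquad j=1,\dots,n .
\]
Then Lemma \ref{duality} shows that $z\in g\calO^n$. This proves $\dim M_{>\lambda-\varepsilon}\leq n$. If $w(z)>\lambda$, then $z_j/J$ itself has positive order on every branch and the $n$ conditions hold automatically. So $M_{>\lambda}=0$.
\end{proof}

\subsection{The multiplicity of the discriminant}

Now $f$ is arbitrary. We prove Theorem \ref{disc}(i) by passing to positive characteristic.

Replacing $f$ by a Taylor polynomial of high degree does not change $I$. It does not change $\nu$ either. Indeed, $\nu$ is the minimum over all lines $L$ of the colength of $(J,f_1,\dots,f_{n-1})$, and an ideal of colength at most $\nu$ is unchanged when its generators are altered modulo $\mm^{\nu+1}$. So let $f$ be polynomial, and choose $L$ as in Section \ref{line}.

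Let $\gamma=a/J$ be an entry of $G$, where $a$ is $g$ times a cofactor of $Df$. By Lemma \ref{integral} it is integral over the local ring $\CC\{x,u\}/(f_j-u_jg)_{j<n}$ of the blow-up of $I$. This means that $a^N\in J\cdot(a,J)^{N-1}$ in that ring, and we may take the same $N$ for all entries. By faithful flatness the same holds in the algebraic local ring. We obtain polynomials $b_0,\dots,b_N\in\CC[x,u]$ with $b_0(0,0)\neq0$ and
\begin{equation}
\label{inteq}
b_0a^N+b_1a^{N-1}J+\dots+b_NJ^N\in(f_j-u_jg)_{j<n}\subset\CC[x,u].
\end{equation}

These finitely many relations are defined over a finitely generated subring of $\CC$. Each of $d,\tau,\nu$ is the length at the origin of the cokernel of a polynomial matrix. By Nakayama's lemma, such a length is determined by the dimensions of the cokernel modulo two consecutive high powers of $\mm$, hence by the ranks of two finite matrices. We invert suitable minors of these matrices and the numbers $b_0(0,0)$, and then reduce modulo a maximal ideal. This gives the same data, with the same $d,\tau,\nu$, over a finite field $F$ of characteristic $p$.

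Put
\[
R:=F[x]_{(x)},\qquad \fa:=(f_1,\dots,f_{n-1})\subset R .
\]
As $d$ and $\nu$ are finite, $f_1,\dots,f_n$ is a regular sequence and $J$ is a non-zero-divisor on $R/\fa$. For a power $q$ of $p$, let $\Phi$ be the matrix obtained from $Df$ by raising each entry to the $q$-th power. Its determinant is $J^q$.

\begin{lemma}
\label{annihilator}
For all $q$ and all $l\geq1$, the element $J^Ng^{q+l}$ annihilates the cokernel of $\Phi$ on $(R/\fa^l)^n$.
\end{lemma}

\begin{proof}
Put $u_j=f_j/g$. If $b$ is a polynomial with $b(0,0)\neq0$, then $b(x,u)$ is congruent modulo $\fa R[1/g]$ to a unit of $R$; in particular it is not zero. Let $B\subset F(x)$ be the ring of all fractions $b'(x,u)/b(x,u)$ with such denominators. By (\ref{inteq}), each entry $\gamma$ of $G$ satisfies a monic equation of degree $N$ over $B$. Hence $\gamma^q\in\sum_{i<N}B\gamma^i$, and so $J^N\gamma^q\in B$. Applying the Frobenius map to $Df\cdot G=g\cdot1$, we get a matrix $P$ over $B$ with
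\[
\Phi P=J^Ng^q\cdot1 .
\]

The denominators of $B$ are invertible in $(R/\fa^l)[1/g]$, so $B$ maps to this ring. There all monomials of degree $l$ in the $u_j$ vanish. The image of $B$ therefore consists of polynomials in $u$ of degree less than $l$ with coefficients in $R$. Since $g$ is a non-zero-divisor on $R/\fa^l$, the image of $g^lP$ is a matrix $P'$ over $R/\fa^l$, and $\Phi P'=J^Ng^{q+l}\cdot1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}(i)]
For an $R$-module $U$ of finite length, let $\kappa(U)$ be the common dimension of the kernel and the cokernel of $\Phi$ on $U^n$. It does not increase when $U$ is replaced by a submodule or by a quotient. The Frobenius map of $R$ is flat \cite{ku}, so base change along its power $a\mapsto a^q$ multiplies lengths by $q^n$. With $W:=R/(f_1^q,\dots,f_{n-1}^q)$ this gives
\[
\kappa(W/g^qW)=q^n\tau .
\]

The module $\fa^jW/\fa^{j+1}W$ is free over $R/\fa$. A basis is given by the monomials $f_1^{\alpha_1}\cdots f_{n-1}^{\alpha_{n-1}}$ with $0\leq\alpha_i<q$ and $|\alpha|=j$. Consider
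\[
W':=\fa^jW/\fa^{j+l}W .
\]
It is an iterated extension of $b$ copies of $R/\fa$, where $b$ is the number of exponents $\alpha\in\{0,\dots,q-1\}^{n-1}$ with $j\leq|\alpha|<j+l$. As $g$ is a non-zero-divisor on $W/\fa^jW$, the module $\fa^jW/g^q\fa^jW$ embeds in $W/g^qW$. It also maps onto $W'/g^qW'$. Writing $Q$ for the cokernel of $\Phi$ on $(W')^n$, we conclude that
\[
q^n\tau\geq\kappa(W'/g^qW')=\dim Q/g^qQ .
\]

The matrix $\Phi$ is injective on $(R/\fa)^n$, with cokernel of dimension $\dim R/(\fa,J^q)=q\nu$. Hence $\dim Q=bq\nu$. Furthermore
\[
\dim Q/J^NQ\leq n\dim W'/J^NW'=nbN\nu ,
\]
so $\dim J^NQ\geq b\nu(q-nN)$. By Lemma \ref{annihilator}, the Jordan blocks of $g$ on $J^NQ$ have size at most $q+l$. Therefore
\[
q^n\tau\geq\dim\ker(g^q|Q)\geq\dim\ker(g^q|J^NQ)\geq\frac{q}{q+l}\,b\nu\,(q-nN).
\]

Fix $t$ with $0<t\leq n-1$, and take $l=\lceil tq\rceil$ and $j=\lfloor(n-1-t)q/2\rfloor$. As $q\to\infty$, the quotient $b/q^{n-1}$ tends to $V_{n-1}(t)$, while $N$ stays fixed. We obtain $\tau\geq\nu V_{n-1}(t)/(1+t)$. Larger values of $t$ do not affect the supremum.
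\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $J\in\mm^{n(k-1)}$ and $N_i\leq\theta m_i$. So (\ref{nu}) gives $\nu\geq n(k-1)d/\theta$, and Theorem \ref{disc} applies.
\end{proof}

\subsection{Optimality of the constant}

The following germs are modelled on the deformations of Fermat singularities used for hypersurfaces in \cite{wa,mz}. For $k\geq2$ put
\[
\sigma:=x_1+\dots+x_n,\qquad f_i:=x_i^k-\sigma^{k+1}\quad(i=1,\dots,n).
\]
Let $c_{n,k}$ be the largest coefficient of the polynomial $(1+T+\dots+T^{k-1})^n$.

\begin{lemma}
\label{fermat}
These germs have $\nu=n(k-1)k^{n-1}$ and $\tau\leq n(k+2)c_{n,k}$.
\end{lemma}

\begin{proof}
The initial forms $x_i^k$ are a regular sequence. So $d=k^n$, and the only Rees valuation is the order at the origin. The order of $J$ is $n(k-1)$, which gives the value of $\nu=\lambda d$.

In $\Omega^1_A$ we have $kx_i^{k-1}dx_i=(k+1)\sigma^kd\sigma$. Multiplication by $x_i$ yields
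\[
k\sigma^{k+1}dx_i=(k+1)x_i\sigma^kd\sigma .
\]
Summing over $i$ we find $\sigma^{k+1}d\sigma=0$, and then $\sigma^{k+2}dx_i=0$ for all $i$. By (\ref{omega}),
\[
\tau\leq n\dim A/(\sigma^{k+2})\leq n(k+2)\dim A/(\sigma).
\]
Finally $A/(\sigma)=\CC[x]/(x_1^k,\dots,x_n^k,\sigma)$ has dimension $c_{n,k}$, by the hard Lefschetz theorem for $(\PP^{k-1})^n$; see \cite{st}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}(ii)]
Let $\varphi_n$ be the maximum of the density of a sum of $n$ independent random variables, each uniformly distributed on a unit interval. Then $c_{n,k}/k^{n-1}\to\varphi_n$ as $k\to\infty$. Part (i) and Lemma \ref{fermat} give
\[
\gamma_n\leq\inf_f\frac{\tau}{\nu}\leq\varphi_n .
\]
Each variable has variance $1/12$, so $\varphi_n\sim\sqrt{6/(\pi n)}$ by the local limit theorem. For $t=n^{1/4}$ the Berry--Esseen theorem gives
\[
V_{n-1}(t)=(1+o(1))\,t\sqrt{6/(\pi n)}+O(n^{-1/2}).
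\]
Hence $\gamma_n\geq(1+o(1))\sqrt{6/(\pi n)}$.
\end{proof}

\section{Remarks}

\subsection{Examples of balanced germs}
\label{examples}

Every component of the exceptional divisor of $X$ maps onto $\PP^{n-1}$, so every Rees valuation occurs among the $v_i$. Thus $f$ is balanced if and only if
\[
|x|\asymp|f|^{\varepsilon},\qquad |J|\asymp|f|^{\lambda}
\]
along all branches of $C$, with common exponents $\varepsilon$ and $\lambda$. This is the case if $C$ is irreducible. It is also the case if, for some positive integral weights, the initial forms of the $f_j$ are a regular sequence of one weighted degree: then $X$ is the weighted blow-up.

For an example with unequal degrees, suppose that the ordinary initial forms are a regular sequence of degrees $d_1\leq\dots\leq d_n$, and that the first $n-1$ of them define a reduced cone. Let $c\in\CC^n$ be general and substitute $x=t^{1/d_n}\xi$ in $f(x)=tc$. As $t\to0$, the solutions $\xi$ converge to $d$ simple non-zero points in a fibre of the initial map. Hence $f$ is balanced, with $\varepsilon=1/d_n$ and $\lambda=\sum_j(d_j-1)/d_n$. In the last two cases the terms of higher order are arbitrary.

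\subsection{The general case}
\label{general}

For arbitrary $f$ put $\lambda_i:=v_i(J)/N_i$ and $\lambda_{\max}:=\max_i\lambda_i$. The proof of Lemma \ref{hilbert}(ii) does not use that $f$ is balanced. The proofs of (i) and (iv) still give $H(0)=0$ and $H(\lambda_{\max})=\nu$. Therefore
\[
\tau\geq\frac{\sum_iN_i\lambda_i}{\lceil\lambda_{\max}\rceil}.
\]
This falls short of $d=\sum_iN_i$ for two reasons. The first is the rounding, which we removed in Section \ref{balanced} by means of a function having the same weight $\varepsilon$ on all branches. The second is that $\nu/d$ is an average of the $\lambda_i$, whereas the length of the filtration is controlled only by their maximum. We do not know how to overcome these two losses for unbalanced germs.

\end{document}
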